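\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{Inverse problem of variational calculus for systems of evolution equations: one associated field is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of $n$ nonlinear evolution equations is usually made variational by adjoining $n$ associated fields. We show that a single scalar field is enough, whatever the number of equations, their order and the number of space variables. For every analytic system in Kovalevskaya form we construct a Lagrangian density in the original fields and one more. Near generic solutions its Euler--Lagrange equations are equivalent to the given system coupled with its adjoint, so for evolution systems they can be put in canonical form. No solution is exceptional for one-dimensional systems whose leading matrix is constant with simple spectrum. The extra field cannot be dropped for parabolic systems, or for evolution systems with an odd number of components. If the original fields may also be replaced, three fields in all suffice for every polynomial system.
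\end{abstract}

\section{Introduction}

A Lagrangian determines its equations of motion by a routine calculation. The inverse problem of variational calculus goes the other way: the equations are given and an action is sought. Often there is no action in the original variables, and further fields have to be brought in. The purpose of this paper is to show that one scalar field will do, however large the system.

Ali, Talukdar and Das \cite{Ali} treated a single equation $u_t+\rho[u]_x=0$. They coupled it to one associated field $v$, wrote a Lagrangian density in $u$ and $v$ without Casimir potentials, and put the pair in canonical form. The corresponding construction for $n$ equations uses $n$ associated fields. It appears as the composite principle of Atherton and Homsy \cite{Atherton}, the formal Lagrangian of Ibragimov \cite{Ibragimov}, its modification by Peng \cite{Peng}, and the $\ell^*$-covering \cite{KKV}. The dual principles of Brenier \cite{Brenier} and Acharya \cite{Acharya} eliminate the original fields but keep one multiplier for each equation. Constructions that avoid the multipliers start from additional structure, such as a presymplectic current \cite{Khavkine,Grigoriev} or a Hamiltonian operator \cite{Vergallo}. We know of no earlier construction for general systems in which the number of added fields stays bounded as $n$ grows.

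We use the standard formal calculus of variations \cite{Olver}. The independent variables are $t$ and $x=(x_1,\dots,x_d)$, $d\ge1$, with total derivatives $D_0,D_1,\dots,D_d$. For a tuple $S[u]$ of differential functions, the Fr\'echet derivative and the second variation are
\begin{equation}
\ell_S\,\eta=\frac{d}{ds}\Big|_{s=0}S[u+s\eta],\qquad
S''(\eta,\eta)=\frac{d^2}{ds^2}\Big|_{s=0}S[u+s\eta].
\end{equation}
A dagger denotes the formal adjoint, and $\simeq$ denotes equality up to a total divergence. Thus $\delta(p\cdot S)/\delta u=\ell_S^\dagger p$. By the Helmholtz condition, the Fr\'echet derivative of a variational derivative is self-adjoint. We write $[S]$ for the differential ideal generated by the components of $S$. A congruence between operators modulo such an ideal refers to their coefficients.

In section 2 we construct the Lagrangian with one associated field and give examples. In section 3 we put its equations in canonical form and show that this field is needed for wide classes of systems. In section 4 we reduce the total number of fields to three. Section 5 discusses the scope of the results.

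\section{Lagrangian representation}

Bateman \cite{Bateman} made the damped oscillator variational by pairing it with a second oscillator that gains the energy lost by the first. For a system $F[u]=0$ of $n$ equations the same device gives the density $p\cdot F$ and the \emph{doubled system}
\begin{equation}\label{double}
F=0,\qquad \ell_F^\dagger\,p=0,\qquad p=(p_1,\dots,p_n).
\end{equation}
We shall obtain all of \eqref{double} from a Lagrangian with one field in place of the $p_i$.

Two systems will be called \emph{equivalent} if differential substitutions induce an isomorphism between their algebras of differential functions modulo the equations. This gives a bijection between their solutions, and between the solutions of their linearizations. The requirement rules out the density $v|F|^2$, which forces $F=0$ for real fields but leaves $v$ undetermined and loses the linearized system. It also rules out $\frac12|F|^2$, which has extremals with $F\neq0$ arbitrarily close to the true solutions.

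We consider systems in Kovalevskaya form,
\begin{equation}\label{sys}
F_i=\partial_t^{r_i}u^i-K_i[u]=0,\qquad r_i\ge1,\quad i=1,\dots,n .
\end{equation}
The $K_i$ depend on the \emph{free coordinates}, namely $t$, $x$ and the derivatives $\partial_t^j\partial_x^\alpha u^k$ with $j<r_k$. The order in $x$ is arbitrary. Evolution systems are the case $r_1=\dots=r_n=1$.

We assume that the $K_i$ are real analytic on a connected open set $\Omega$, defined by conditions on finitely many free coordinates. Let $R$ be the ring of analytic functions on $\Omega$ that depend on finitely many coordinates. If $K$ is polynomial, we may take only polynomials. If $K$ does not contain $t,x$ explicitly, we may take only functions with that property. Let $\A$ be the ring of polynomials over $R$ in the remaining derivatives of $u$, and put $I=[F]$.

The equations $D^\alpha F_i=0$ express the remaining derivatives recursively and uniquely through the free ones. Hence $\A/I\cong R$, and the total derivatives act on the field of fractions $\K$ of $R$. The ring of operators $\D=\K[D_0,\dots,D_d]$ is a Noetherian domain, so it has a skew field of fractions.

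\begin{theorem}\label{main}
For every system \eqref{sys} there are $G,a_2,\dots,a_n\in I$ and a nonzero $\Delta\in R$ such that the density
\begin{equation}\label{L}
\Lag=v\,G[u]+\frac12\sum_{i=2}^n a_i[u]^2 ,
\end{equation}
with one scalar field $v$, has the following properties. There is a differential function $\eps[u,v]$, defined where $\Delta\ne0$, which vanishes for every $v$ whenever $u$ solves \eqref{sys}, and:
\begin{enumerate}
\item[(i)] On the open set $\{\Delta\neq0,\ \eps\ne1\}$ the Euler--Lagrange equations of $\Lag$ are equivalent to the doubled system \eqref{double} on $\{\Delta\neq 0\}$. The equivalence leaves $u$ unchanged. It expresses $v$ as a linear combination of the $p_i$, and gives $p=Pv$ for a column $P$ of linear differential operators.
\item[(ii)] Along an extremal defined on a connected domain on which $\Delta\ne0$, the function $\eps$ is identically $0$ or identically $1$.
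\item[(iii)] If $K$ is polynomial, $\Lag$ can be taken polynomial. If $K$ does not contain $t,x$ explicitly, and the system is not $u_t=\sum c_ju_{x_j}$ with constant scalars $c_j$, then $\Lag$ can be taken free of $t,x$. The two choices are compatible.
\end{enumerate}
\end{theorem}

The set in (i) is a neighbourhood of all solution jets with $\Delta\ne0$, with no restriction on $v$. By (ii), an extremal that lies in this set at one point solves \eqref{sys} on the whole connected region where $\Delta\neq0$. Conversely, every solution $u$ of \eqref{sys}, even one with $\Delta=0$, gives the extremal $(u,0)$. For $n=1$ the construction gives $\Lag=vF$, $\Delta=1$ and $\eps=0$. Up to a divergence this is the Lagrangian of \cite{Ali}.

The proof uses three lemmas. The first shows that one combination of the $p_i$ determines all of them. Its proof is the linear form of Kolchin's argument for primitive elements \cite{Kolchin42}. The right inverse that it will provide is of the kind studied by Gromov for generic underdetermined operators \cite{Gromov}. An element of a module is called torsion if a nonzero operator annihilates it.

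\begin{lemma}\label{cyclic}
Let $\xi_0,\dots,\xi_d\in\K$ satisfy $\det(D_\mu\xi_\nu)\ne0$, and let $m_1,\dots,m_n$ be torsion elements of a left $\D$-module $M$. There are $\phi_2,\dots,\phi_n\in\mathbb Q[\xi]$ such that every $m_j$ lies in $\D\,(m_1+\sum_{i\ge2}\phi_im_i)$.
\end{lemma}

\begin{proof}
Adjoin differential indeterminates $y_2,\dots,y_n$ to $\K$, write $y_{i,\alpha}=D^\alpha y_i$, and put $m=m_1+\sum y_im_i$ in the extended module. Torsion elements over a Noetherian domain form a submodule, so $m$ is torsion. After clearing denominators we have
\[
\sum_\beta c_\beta D^\beta m=0,
\]
where the $c_\beta$ are polynomials in the $y_{i,\alpha}$, not all zero. This is a polynomial identity in the $y_{i,\alpha}$ with coefficients in $M$.

Choose $\alpha$ of maximal length with $c_\alpha\ne0$. Of the elements $D^\beta m$ that occur, only $D^\alpha m$ can contain $y_{i,\alpha}$, and its coefficient there is $m_i$. Differentiation with respect to $y_{i,\alpha}$ gives
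\[
c_\alpha m_i=-\sum_\beta\frac{\partial c_\beta}{\partial y_{i,\alpha}}D^\beta m,\qquad i\geq2 .
\]
It is therefore enough to substitute $y_i=\phi_i\in\mathbb Q[\xi]$ in such a way that $c_\alpha$ stays nonzero.

If an operator of order $k$ annihilates $\mathbb Q[\xi]$, so does its $k$-fold commutator with $\sum s_\nu\xi_\nu$, for rational $s_\nu$. This commutator is $k!$ times the principal symbol evaluated at the vector $(\sum_\nu s_\nu D_\mu\xi_\nu)_\mu$. For a nonzero operator and suitable $s$ it is a nonzero element of $\K$, which cannot annihilate $1$. So no nonzero operator annihilates $\mathbb Q[\xi]$. The vectors $(D^\beta\phi)_{|\beta|\le k}$, $\phi\in\mathbb Q[\xi]$, thus span their ambient space over $\K$. They also form a vector space over $\mathbb Q$, so they are Zariski dense. This gives the required substitution.
\end{proof}

The second lemma allows us to neglect terms that are quadratic in the equations, even when these terms contain higher derivatives. It is a version for ideals of the Ritt--Levi principle that the zero solution of ``$y={}$terms of higher degree'' is isolated \cite{Levi,Kolchin73}.

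\begin{lemma}\label{nak}
Let $\fa=[b_1,\dots,b_s]$ be a differential ideal of a commutative differential ring. If $\fa=\fa^2$, then $\fa$ is generated by one element $\eps$ with $\eps^2=\eps$ and $D_\mu\eps=0$.
\end{lemma}

\begin{proof}
For some $r\geq1$, each $b_i$ is a combination of products $D^\beta b_j\,D^\gamma b_l$ with $|\beta|+|\gamma|\le r-1$. Give $D^\alpha b_j$ the weight $\max(r-|\alpha|,0)$. Let $\fa_k$ be the ordinary ideal generated by the products of such derivatives with total weight at least $k$.

If $|\alpha|<r$, Leibniz' rule expresses $D^\alpha b_i$ through products of weight at least
\[
2r-(r-1+|\alpha|)=r-|\alpha|+1 .
\]
This exceeds the weight of $D^\alpha b_i$, so $\fa_k=\fa_{k+1}$ for all $k\ge1$. A product of weight greater than $r$ has at least two factors of positive weight. Hence $\fa_1=\fa_{r+1}\subset\fa_1^2$.

The ideal $\fa_1$ is generated by the finitely many $D^\alpha b_j$ with $|\alpha|<r$. By Nakayama's lemma it is generated by an idempotent $\eps$. From $(1-2\eps)D_\mu\eps=0$ and $(1-2\eps)^2=1$ we get $D_\mu\eps=0$. So $\fa_1$ is a differential ideal containing the $b_j$, and it equals $\fa$.
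\end{proof}

The third lemma gives the Lagrangian. It holds over any algebra of differential functions that is closed under total and partial derivatives.

\begin{lemma}\label{constr}
Put $f=F_1$ and $a_i=F_i-\phi_iF_1$ for $i\ge2$, where the $\phi_i$ are differential functions. Suppose that an $n\times(n-1)$ matrix operator $Y$ satisfies
\begin{equation}\label{right}
\ell_aY\equiv1\pmod I .
\end{equation}
Define
\begin{equation}\label{G}
g=f-\ell_fYa,\qquad G=g-\tfrac12\,g''(Ya,Ya).
\end{equation}
Then \eqref{L} has properties (i) and (ii) of Theorem \ref{main}, with $\{\Delta\ne0\}$ replaced by the set on which the coefficients are defined.
\end{lemma}

\begin{proof}
We have $(g,a)=\Theta F$, where $\Theta$ is a product of unitriangular matrix operators. So $\Theta$ is invertible and $I=[g,a]$. Since $\ell_g\equiv\ell_f-\ell_fY\ell_a$, equation \eqref{right} gives
\begin{equation}\label{gY}
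\ell_gY\equiv0\pmod I .
\end{equation}
Let $\B$ be the algebra obtained by adjoining $v$ and its derivatives. Put
\[
e=\ell_g^\dagger v,\qquad H=\ell_e,\qquad T=Y^\dagger HY,
\]
where Fr\'echet derivatives are taken with respect to $u$ only. Since $e=\delta(vg)/\delta u$, the operators $H$ and $T$ are self-adjoint. In $\B$ let $\fa=[a]$ and $J=[g,a,e]$, and let $\E$ be the differential ideal of the Euler--Lagrange expressions of $\Lag$.

We first identify $J$ with the doubled system. Make the invertible substitution $p=\Theta^\dagger(v,q)$, where $q$ has $n-1$ components. Its inverse gives $v=p_1+\sum\phi_ip_i$. Modulo $I$ we have $\ell_F^\dagger p\equiv e+\ell_a^\dagger q$, and $Y^\dagger$ maps this to $q$ by \eqref{right} and \eqref{gY}. The ideal of \eqref{double} is therefore $[g,a,e,q]$. So \eqref{double} is equivalent to the system with ideal $J$, through $p=Pv=\Theta^\dagger(v,0)$.

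Next we compare $\E$ with $J$. From $v\,g''(\eta,\eta)\simeq\eta\cdot H\eta$ we obtain
\begin{equation}\label{L2}
\Lag\simeq vg+\tfrac12\,a\cdot(1-T)a .
\end{equation}
It follows that
\begin{equation}\label{EL}
\frac{\delta\Lag}{\delta v}=G\equiv g,\qquad
\frac{\delta\Lag}{\delta u}\equiv e+\ell_a^\dagger(1-T)a\pmod{\fa^2}.
\end{equation}
In particular $J=\E+\fa$.

By \eqref{gY}, the components of $Y^\dagger e=(\ell_gY)^\dagger v$ lie in $[g,a]$. Thus
\begin{equation}\label{T0}
Y^\dagger e=T_0\,a+T_1\,g
\end{equation}
for some operators $T_0,T_1$ over $\B$. Take the Fr\'echet derivative of \eqref{T0}. The terms in which the variation falls on $Y^\dagger$, $T_0$ or $T_1$ have coefficients in $J$, so
\[
Y^\dagger H\equiv T_0\ell_a+T_1\ell_g\pmod J .
\]
Composing on the right with $Y$ gives $T\equiv T_0\pmod J$. Now apply $Y^\dagger$ to the second congruence in \eqref{EL}. We find
\begin{equation}\label{key}
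Y^\dagger\frac{\delta\Lag}{\delta u}\equiv T_0a+T_1g+(1-T)a\equiv a+T_1\frac{\delta\Lag}{\delta v}\pmod{J^2}.
\end{equation}
The second-variation term in \eqref{G} was included to produce this cancellation.

By \eqref{key}, $\fa\subset\E+J^2=\E+\fa^2$. Lemma \ref{nak}, applied in $\B/\E$, gives $\eps\in\fa$ with
\[
\eps^2-\eps\in\E,\qquad (1-\eps)J\subset\E\subset J .
\]
Since $\eps\in\fa$, it vanishes whenever $u$ solves $F=0$. The first relation gives (ii) by continuity. The second shows that $\E=J$ once $1-\eps$ is inverted. This inversion does not change $\B/J$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The rows of $\ell_F$ are linearly independent over $\D$. Indeed, let $X$ be a nonzero row, and let $X_k$ be an entry of maximal degree $j$ in $D_0$. The $k$th column of $\ell_K$ has degree less than $r_k$ in $D_0$. So the $k$th entry of $X\ell_F$ has degree exactly $j+r_k$ and is nonzero. Consequently $\ell_F$ and $\ell_F^\dagger$ are invertible over the skew field of fractions of $\D$, and
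\[
M=\D^n/\D^n\ell_F^\dagger
\]
is a torsion module.

Denote the basis of $\D^n$ by $p_1,\dots,p_n$. Lemma \ref{cyclic} with $\xi=(t,x)$ gives a generator $v=p_1+\sum\phi_ip_i$ of $M$. Define $f$ and $a$ with these $\phi_i$, and put $p'=(p_2,\dots,p_n)$. In the basis $(v,p')$ the relations of $M$ are the components of $\ell_f^\dagger v+\ell_a^\dagger p'$. Since $v$ generates $M$, there are matrices $Z,Y$ over $\D$ such that
\[
p'=Zv+Y^\dagger(\ell_f^\dagger v+\ell_a^\dagger p')
\]
in the free module. The coefficients of $p'$ give $\ell_aY=1$. Let $\Delta\in R$ be a common denominator of the coefficients of $Y$. Lemma \ref{constr} then applies over $\A[\Delta^{-1}]$.

Finally replace $v$ by $\Delta^Nv$ with $N$ large. This clears the denominators of $G$. Where $\Delta\ne0$ the substitution is invertible and carries one Euler--Lagrange ideal onto the other. We have proved (i), (ii) and the polynomial part of (iii).

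For the rest of (iii), take $R$ free of $t,x$. If $D_0,\dots,D_d$ are linearly independent over $\K$, there are $\xi_\nu\in R$ with $\det(D_\mu\xi_\nu)\neq0$, and we use them in place of $(t,x)$. Otherwise $D_0=\sum_{j\ge1}c_jD_j$ with $c_j\in\K$, because $D_1,\dots,D_d$ are independent. Commuting with $D_k$ gives $D_kc_j=0$ for $k\geq1$. The $c_j$ are then constants, and the system is the excluded one.
\end{proof}

We illustrate the construction by two examples. The first is a pair of uncoupled linear equations $\Lambda_1u=0$, $\Lambda_2w=0$, where $\Lambda_j=\partial_t-A_j(\partial_x)$ has constant coefficients. Take $\phi_2=t$. The relations $\Lambda_jt-t\Lambda_j=1$ give the operator identity
\[
\Lambda_2\,t\Lambda_1t-t\Lambda_1(1+\Lambda_2t)=1 .
\]
So $Y=(1+\Lambda_2t,\ t\Lambda_1t)^T$, and
\begin{equation}
\Lag=v\,\Lambda_1\bigl(u-a-\Lambda_2(ta)\bigr)+\tfrac12a^2,\qquad a=\Lambda_2w-t\Lambda_1u .
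\end{equation}
The variation $\delta(u,w)=Y\psi$ leaves the first term unchanged and changes $a$ by $\psi$. Hence $a=0$ on every extremal. Variation of $v$ then gives $\Lambda_1u=0$, and $\Lambda_2w=0$ follows. Here $\Delta=1$ and $\eps=0$.

The second example is the nonlinear system
\begin{equation}
f=u_t-K_1[u,w]=0,\qquad a=w_t-w_{xx}-wu_x=0,
\end{equation}
with $K_1$ arbitrary. Put $\theta=w_x/w$ and
\[
\delta u=\psi_{xx}+2\theta\psi_x-\psi_t-2\theta_x\psi,\qquad \delta w=-w\psi_x .
\]
A direct calculation gives $\ell_a(\delta u,\delta w)=2w\theta_{xx}\psi-a\psi_x$. The substitution $\psi=\chi/(2w\theta_{xx})$ therefore defines an operator $Y:\chi\mapsto(\delta u,\delta w)$ that satisfies \eqref{right}. Formulas \eqref{L} and \eqref{G} give the Lagrangian where $w\ne0$ and $\theta_{xx}\ne0$.

For a large class of systems in one space variable, a suitable choice of the $\phi_i$ removes the exceptional set altogether.

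\begin{theorem}\label{global}
Consider an analytic system
\begin{equation}
u_t=A\,\partial_x^ru+K_0(t,x,u,\dots,\partial_x^{r-1}u),\qquad r\ge1,
\end{equation}
where the constant matrix $A$ has $n$ distinct complex eigenvalues. Then parts (i) and (ii) of Theorem \ref{main} hold with $\Delta=1$, for an analytic density $\Lag$ that may contain $t$ and $x$.
\end{theorem}

\begin{proof}
Assume $n\ge2$, and let $R$ consist of all analytic functions. Define $M_R$ like $M$, but with coefficients in $R$. It is a free $R$-module with basis $p_{i,j}=D_x^jp_i$, and
\[
D_tp=B\,D_x^rp+\text{terms of lower order},\qquad B=(-1)^{r+1}A^T .
\]
It suffices to find a row $\phi=(1,\phi_2,\dots,\phi_n)$ over $R$ such that the derivatives of $v=\phi\cdot p$ span $M_R$ over $R$. The preceding proof then yields $Y$ without denominators.

Since $B$ has simple spectrum, there is a real row $c$ with $c_1=1$ such that $c,cB,\dots,cB^{n-1}$ are independent. Put $s=r(n-1)$ and fix $k\ge s$. For $i\geq2$ take $\phi_i=c_i+\psi_i$, where $\psi_i$ is a trigonometric polynomial of degree at most $k$ in each of $t$ and $x$. Such polynomials realize every $k$-jet at every point. For small $\psi$ the rows $\phi B^j$, $0\le j<n$, are independent everywhere. Moreover
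\[
D_t^jD_x^{s-rj}v=\phi B^jD_x^sp+\text{terms of order less than }s .
\]
So the span of the derivatives of $v$ contains elements of the form $p_{i,s}+{}$(terms of order less than $s$), one for each $i$. Let $V$ be the $R$-span of these elements and their $x$-derivatives. Then $M_R/V$ is free on the $ns$ elements $p_{i,j}$ with $j<s$.

We claim that, for large $k$ and almost all small $\psi$, the images in $M_R/V$ of the $D^\alpha v$, $|\alpha|\le k$, have rank $ns$ at every point $\sigma\in\Omega$. Suppose that the rank drops at $\sigma$. Then the $p_{i,j}$ can be given real values $\pi$, not all zero for $j<s$, such that
\begin{equation}\label{bad}
D^\alpha v=0\quad\text{at }(\sigma,\pi),\qquad |\alpha|\le k .
\end{equation}
Since $\phi_1=1$, some $p_{i,j}$ with $i\ge2$ and $j<s$ has a nonzero value.

The equations \eqref{bad} involve only $O(k)$ coordinates of $(\sigma,\pi)$. For fixed $(\sigma,\pi)$ they are affine in $\psi$. Their rank is at least $(k-s)^2/2$. Indeed, the Taylor polynomial of $p_i$ has a nonzero term of degree less than $s$. Multiplication by it, followed by truncation at degree $k$, is therefore injective on polynomials in two variables of degree at most $k-s$.

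For large $k$ this rank exceeds the number of coordinates of $(\sigma,\pi)$. The triples $(\sigma,\pi,\psi)$ in question then lie in countably many submanifolds whose dimension is less than that of the space of $\psi$. Their projection to that space has measure zero, which proves the claim.

For such a $\psi$, the sum of the squares of the maximal minors of the matrix of the $D^\alpha v$ vanishes nowhere. It is a unit of $R$ and annihilates the cokernel. Hence the $D^\alpha v$ span $M_R/V$, and $v$ generates $M_R$.
\end{proof}

\section{Canonical structure}

For a single equation the associated field is the momentum conjugate to $u$ \cite{Ali}. For a system, all $n$ momenta are obtained from $v$ by differentiation.

\begin{lemma}
For an evolution system $u_t=K[u]$, put $p=Pv$ and $\Ha=p\cdot K[u]$. On the open set of Theorem \ref{main}, the Euler--Lagrange equations of \eqref{L} are equivalent to
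\begin{equation}\label{can}
\begin{pmatrix}u\\p\end{pmatrix}_t=
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}\delta\Ha/\delta u\\ \delta\Ha/\delta p\end{pmatrix},
\end{equation}
where $u$ and $p$ are varied independently. The density $\Lag$ differs from $p\cdot u_t-\Ha$ by a divergence and by terms of second order in $F$.
\end{lemma}

\begin{proof}
Here $\ell_F^\dagger p=-p_t-\ell_K^\dagger p$, so \eqref{can} is the system \eqref{double}. The second statement follows from \eqref{L2} and from $\Theta^\dagger(v,0)\cdot F\simeq vg$.
\end{proof}

We now ask whether $v$ can be dropped as well. Say that \eqref{sys} is \emph{variational without associated fields} if, near some solution jet, the Euler--Lagrange expressions of an analytic density $\Lag_0[u]$ generate the same differential ideal as $F$. The density may have any order, and differential operators are allowed as multipliers. The obstruction below uses a determinant of the type introduced by Sato and Kashiwara \cite{Sato}.

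\begin{theorem}\label{sharp}
The system \eqref{sys} is not variational without associated fields in either of the following cases:
\begin{enumerate}
\item[(a)] $r_1+\dots+r_n$ is odd;
\item[(b)] it is an evolution system of even order, and the trace of the principal symbol of $\ell_K$ is not identically zero.
\end{enumerate}
In particular, the least number of associated fields is exactly one for every evolution system with an odd number of components, and for every system that is parabolic in the sense of Petrovsky.
\end{theorem}

\begin{proof}
Suppose that $\Lag_0$ exists, and shrink $\Omega$ accordingly. Let $H_0$ be the Fr\'echet derivative of $\delta\Lag_0/\delta u$. Equality of the two ideals gives $H_0=U\ell_F$ and $\ell_F=U'H_0$ for matrices $U,U'$ over $\D$. Since $\ell_F$ is invertible over the skew field of fractions, $U\in GL_n(\D)$.

Give $D_0,\dots,D_d$ positive integer weights. The weighted principal symbol is multiplicative and extends to the skew field. Composing it with the Dieudonn\'e determinant gives a multiplicative map $\Det$ from invertible matrices to nonzero rational functions of $\lambda=(\lambda_0,\lambda')$ over $\K$. It has three properties.

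First, $\Det X^\dagger(\lambda)=\Det X(-\lambda)$, as one checks on elementary and diagonal matrices. Second, suppose that the entries of $X$ have weighted order at most $k$, and that their symbols of order $k$ form a nonsingular matrix. Then $\Det X$ is the determinant of that matrix, by Gaussian elimination with pivots of order $k$. Third, $\Det U\in\K$ for $U\in GL_n(\D)$. This follows from Quillen's theorem on filtered rings \cite[\S6, Theorem 7]{Quillen}. The graded ring of $\D$ is a polynomial ring over $\K$, so the theorem gives $K_1(\K)\cong K_1(\D)$. After an identity block is added, $U$ is thus a product of elementary matrices and a diagonal matrix over $\K$.

Since $H_0=H_0^\dagger$, these properties imply, for every choice of weights,
\begin{equation}\label{even}
\Det\ell_F(-\lambda)=\Det\ell_F(\lambda).
\end{equation}
If $D_0$ has a sufficiently large weight, then $\ell_F\operatorname{diag}(D_0^{-r_i})$ is the identity plus terms of negative order. Hence $\Det\ell_F=\lambda_0^{r_1+\dots+r_n}$, which proves (a).

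In case (b), let $r$ be the order and $\kappa(\lambda')$ the principal symbol of $\ell_K$. With weights $(r,1,\dots,1)$ we get
\[
\Det\ell_F=\det(\lambda_0-\kappa)=\lambda_0^n-\lambda_0^{n-1}\operatorname{tr}\kappa(\lambda')+\cdots .
\]
The two displayed terms have opposite parity, contrary to \eqref{even}. For a parabolic system the eigenvalues of $\kappa(i\lambda')$ have negative real parts for real $\lambda'\ne0$, so the trace is nonzero.
\end{proof}

The three-dimensional incompressible Navier--Stokes equations also fall within our scheme. They take the form \eqref{sys} with $x_1$ in the role of $t$. One solves the continuity equation for $\partial_1u^1$, the last two momentum equations for $\partial_1^2u^2$ and $\partial_1^2u^3$, and the first for the $x_1$-derivative of the pressure. Theorem \ref{main} gives a polynomial, translation-invariant Lagrangian in the velocity, the pressure and one scalar field.

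To test \eqref{even}, return to the usual form of these equations, with weight $2$ for time and $1$ for space. Multiply the continuity row and the pressure column by $D_1$ and use the second property of $\Det$. This gives $\Det\ell_F=-|\lambda'|^2(\lambda_0-\nu|\lambda'|^2)^2$, which is not even for viscosity $\nu>0$. Table I collects this and some other cases.

\begin{center}
\textbf{Table I.} Systems for which the least number of associated fields is one.\\[4pt]
\begin{tabular}{|p{7cm}|c|c|c|}
\hline
System & Fields $p_i$ in \eqref{double} & Existence & Minimality\\
\hline
Reaction--diffusion, $n$ species, distinct positive diffusivities, $d=1$ & $n$ & Theorem \ref{global} & Theorem \ref{sharp}(b)\\
Complex Ginzburg--Landau, diffusion coefficient $1+ib$ with $b\neq0$, $d=1$ & 2 & Theorem \ref{global} & Theorem \ref{sharp}(b)\\
Compressible Euler with entropy, $d=3$ & 5 & Theorem \ref{main} & Theorem \ref{sharp}(a)\\
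Incompressible Navier--Stokes, $d=3$ & 4 & Theorem \ref{main} & Equation \eqref{even}\\
\hline
\end{tabular}
\end{center}

\section{Reduction to three fields}

So far the original fields have been kept as variables of the action. If they may be expressed through other fields, as is done with Casimir potentials, the total number of fields can also be bounded. For linear systems, reductions of this kind follow from Stafford's theorems on Weyl algebras \cite{Stafford,Quadrat}. We use the same row operations, and Lemma \ref{nak} carries them over to nonlinear equations.

We also need Kolchin's primitive element theorem \cite{Kolchin42,Kolchin73}. It states that a differential field generated over $\mathbb R(t,x)$ by finitely many differentially algebraic elements is generated by one linear combination of them, with coefficients in $\mathbb R(t,x)$.

\begin{theorem}\label{three}
Every polynomial system \eqref{sys} with $n\ge2$ is equivalent, outside the zero set of a differential polynomial not in $I$, to a system of two equations for two unknowns. Consequently its doubled system is represented, as in Theorem \ref{main}(i) and (ii), by a rational Lagrangian density in three scalar fields. The $u^i$ are now rational differential functions of these fields.
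\end{theorem}

\begin{proof}
Take $R$ to be the polynomial ring in all the free coordinates. Let $\Oo$ be the local ring of fractions of $\A$ with denominators outside $I$, and write $I$ also for its maximal ideal. Only finitely many denominators will be used.

The module of differentials of $\K$ over $\mathbb R(t,x)$ is $\D^n/\D^n\ell_F$, which is torsion. So each $u^i$ is differentially algebraic, and $\K$ is generated by some $z=\sum c_iu^i$. We may assume $c_1\ne0$. Then $u^i\equiv W_i[z]\pmod I$ with $W_i[z]\in\Oo$. Take $z$ and $w_i=u^i-W_i[z]$, $i\ge2$, as new unknowns. This substitution is invertible, and all the $w_i$ lie in $I$.

Suppose $n\ge3$. Write $w_n=CF$ with a row $C$ of operators, and let $N$ be the column of $\ell_F$ that corresponds to $w_n$. Linearization gives $CN=1$ in $\D$. Renumber the equations so that $N_1\ne0$. The classes of $N_2,\dots,N_n$ generate the torsion module $\D/\D N_1$. By Lemma \ref{cyclic}, so does one combination $N_2+\sum_{i\ge3}\phi_iN_i$.

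After elementary row operations we therefore have $\D N_1+\D N_2=\D$. Further row operations make $N_n=1$ and then $N=(0,\dots,0,1)^T$. Lift these operations to operators over $\Oo$ and apply them to $F$. For the new generators of $I$, the relation $w_n=CF$ has $C_n\equiv1\pmod I$. Hence
\[
I=[w_n,F_1,\dots,F_{n-1}]+I^2 .
\]
By Lemma \ref{nak}, the image of $I$ in $\Oo/[w_n,F_1,\dots,F_{n-1}]$ is generated by an idempotent. An idempotent in the maximal ideal of a local ring is zero. Thus $I=[w_n,F_1,\dots,F_{n-1}]$.

Setting $w_n=0$ leaves an equivalent system of $n-1$ equations for $z,w_2,\dots,w_{n-1}$. If $\ell'$ is its linearization, then $\ell_F$ equals $\ell'\oplus1$ up to invertible factors over $\D$. So $\ell'$ is invertible over the skew field, and the adjoint linearized systems of the two systems are equivalent. We repeat the step until two equations remain.

The construction of $Y$ in the proof of Theorem \ref{main} used only the invertibility of $\ell_F$ over the skew field. It applies to the final pair of equations, and Lemma \ref{constr} over $\Oo$ adds the third field.
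\end{proof}

\section{Concluding remarks}

The single associated field of \cite{Ali} is enough for analytic evolution systems of any size, and Theorem \ref{sharp} shows that no smaller general bound is possible. The saving is in the number of fields. The Euler--Lagrange system still has the Cauchy data of \eqref{double}, which are now carried by higher time derivatives of $v$. The method resembles Fletcher's exact penalty functions in optimization \cite{Fletcher}, where multipliers are replaced by functions of the other variables and a quadratic penalty is added. Here $n-1$ multipliers are replaced by differential expressions in the remaining one.

The result has three limitations which the density $p\cdot F$ does not share. First, outside the class of Theorem \ref{global}, equivalence is proved only where $\Delta\ne0$. Removing this condition in general is a question about cyclic vectors without denominators. A related conjecture of Stafford for Weyl algebras was settled only recently \cite{Albert}. Second, we have not excluded extremals with $\eps\equiv1$. We have shown that they are separated from the solutions of \eqref{sys}, and that restricting $\Lag$ to the set $\eps\ne1$ removes them without losing any solution. Third, the Lagrangian can have high differential order, and it need not share the symmetries of the system other than the translations covered by Theorem \ref{main}(iii). The least possible order, and the number of associated fields needed when a larger symmetry group is imposed, are not determined here.

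\end{document}
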